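\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newtheorem{Proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The second main theorem for lower order less than one]{The sharp constant in the second main theorem for functions of lower order less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a meromorphic function of lower order $\lambda<1$. We prove that for any finite set of distinct values, or small functions, $a_j$ the lower limit of $\sum_j m(r,a_j)/T(r,f)$ is at most $1$ if $\lambda\le\frac12$, and at most $2-\sin\pi\lambda$ if $\frac12<\lambda<1$. Both bounds are attained. They were known for two values (Edrei and Fuchs), and for the sum of the individual lower limits (Edrei and Baernstein). We deduce a lower bound for the ramification of functions with finitely many singular values.
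\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a non-constant meromorphic function in $\C$, and let $T(r,f)$, $m(r,a)$ and $N(r,a)$ be its characteristic, proximity and counting functions \cite{Ha}. By Nevanlinna's {\em second main theorem}, for distinct $a_1,\dots,a_q$ we have
\[
\sum_{j=1}^q m(r,a_j)\le(2+o(1))\,T(r,f)
\]
outside a set of finite length. Suppose that the lower order $\lambda$ of $f$ is less than $1$. Eremenko's theorem on small ramification \cite{Er1} shows that the two sides are then never asymptotically equal (see \cite{EZ} for an extension of that theorem to holomorphic curves). The problem is to find the size of the gap, that is, the best upper bound for
\begin{equation}\label{quantity}
\liminf_{r\to\infty}\ \frac{m(r,a_1)+\dots+m(r,a_q)}{T(r,f)}
\end{equation}
in terms of $\lambda$. Set
\[
K(\lambda)=1\quad(0\le\lambda\le\tfrac12),\qquad
K(\lambda)=\sin\pi\lambda\quad(\tfrac12<\lambda<1).
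\]

Two classical theorems give partial answers. For $q=2$ the best bound is $2-K(\lambda)$. This goes back to Edrei and Fuchs \cite{EF}, who solved Nevanlinna's problem on zeros and poles for orders below one (see \cite{HL}, Problem~1.8). For arbitrary $q$, Edrei \cite{Ed2} used the spread relation of Baernstein \cite{B1} to prove the same bound for the sum of the {\em deficiencies} $\delta(a_j)=\liminf m(r,a_j)/T(r,f)$. Neither theorem bounds \eqref{quantity} for $q\ge3$. Indeed, the spread relation says nothing about a value of deficiency zero, however large its proximity function may be on some of the radii, and in \eqref{quantity} the values are allowed to take turns. To our knowledge, the best bound has not been determined for any $q\ge3$.

We determine it for all $q$. We also allow the $a_j$ to be {\em small functions}, that is, meromorphic functions with $T(r,a_j)=o(T(r,f))$ (see Corollary~\ref{cor-main}).

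\medskip
\noindent{\bf Theorem A.} {\em Let $f$ have lower order $\lambda<1$, and let $a_1,\dots,a_q$, $q\ge2$, be distinct points of the Riemann sphere or distinct small functions. Then \eqref{quantity} is at most $2-K(\lambda)$. Equivalently,
\[
\limsup_{r\to\infty}\frac{N(r,a_1)+\dots+N(r,a_q)}{T(r,f)}\ge q-2+K(\lambda).
\]
Equality is possible for every $\lambda$ and $q$.}
\medskip

We pass to subharmonic limits at P\'olya peaks, following \cite{AB,ES}, and attach a star function \cite{B1,B2} to each $a_j$. For two values the star functions fit together into one subharmonic function. For three or more this fails. The new step is to rank the star functions at every point, and to integrate the largest of them against one Green function and all the others against its mirror image (Proposition~\ref{prop}).

Let $N_1(r)$ be the counting function of the critical points of $f$. Theorem~A yields the following explicit bound for the ramification (see Corollary~\ref{cor-ram}).

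\medskip
\noindent{\bf Theorem B.} {\em If a transcendental function $f$ of lower order $\lambda<1$ has finitely many critical and asymptotic values, then $\limsup N_1(r)/T(r,f)\ge K(\lambda)$.}
\medskip

We do not claim that Theorem~B is sharp. Nor do we treat $\lambda>1$, which includes Nevanlinna's conjecture on zeros and poles (see \cite{EL}).

Section~\ref{sect-prelim} introduces systems of subharmonic functions and proves the required estimate for the Green function of a strip. Section~\ref{sect-results} states the main theorem, which concerns such systems, and derives Theorems~A and~B from it. Its proof occupies section~\ref{sect-proof}.

\section{Preliminaries}\label{sect-prelim}

\subsection{Systems of subharmonic functions}
By a {\em system} we mean subharmonic functions $u,u_1,\dots,u_q$ in $\C$, $q\ge2$, such that
\[
\max(u_i,u_j)=u\quad(i\ne j),\qquad u_j(0)>-\infty .
\]
Put $U_j=u-u_j\ge0$. At almost every point of every circle at most one $U_j$ is positive. Let $T(t)$ and $m_j(t)$ be the means of $u$ and $U_j$ over $|z|=e^t$. The functions $T$ and $T-m_j$ are convex and non-decreasing, and $T-m_j\ge u_j(0)$.

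We shall use the following form of a standard compactness principle (cf.\ \cite{AB}).

\begin{Lemma}\label{compact}
Let $u^\nu\ge u_j^\nu$ be subharmonic in $\C$, and suppose that on each circle $|z|=e^t$ their means are bounded in $\nu$. Then there are subharmonic functions $u\ge u_j$ such that, along a subsequence and locally uniformly in $t$, the means of $u^\nu$ tend to those of $u$, and $u^\nu-u_j^\nu\to u-u_j$ in $L^1$ of the circle $|z|=e^t$.
\end{Lemma}

\begin{proof}
We may assume that the means and the Riesz measures of the $u^\nu$ converge. Let $u$ be a subharmonic function with the limiting measure and means. In a given disc let $v^\nu$ be the logarithmic potential of the part of the Riesz measure of $u^\nu$ lying in that disc. The functions $v^\nu-(u^\nu-u_j^\nu)$ are subharmonic there, bounded above, and have bounded means. So a subsequence converges in $L^1_{\rm loc}$ (\cite{Ho}, Theorem 3.2.12). By a diagonal argument $u^\nu-u_j^\nu\to U_j$, where $u_j=u-U_j$ is subharmonic. Convergence on circles follows from the Riesz decomposition, because $\log|z_0+e^{t+i\varphi}-\zeta|$ is a continuous function of $(z_0,t,\zeta)$ with values in $L^1(d\varphi)$.
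\end{proof}

The last observation also shows that $U_j(z_0+e^{t+i\varphi})\in L^1(d\varphi)$ is continuous in $(z_0,t)$.

\subsection{Star functions}
On the strip $\R\times[0,\pi]$ define
\[
F_j(t,\theta)=\inf_{|E|=2(\pi-\theta)}\frac1{2\pi}\int_E U_j(e^{t+i\varphi})\,d\varphi,
\qquad H=\sum_jF_j,\qquad G=\max_jF_j ,
\]
where $E\subset[-\pi,\pi]$. Each $F_j$ is continuous, and is convex and non-increasing in $\theta$. We have $F_j(t,0)=m_j(t)$ and $F_j(t,\pi)=0$.

Let $2\theta_j(t)$ be the angular measure of the set $\{U_j>0\}$ on $|z|=e^t$. Then $F_j(t,\theta)>0$ if and only if $\theta<\theta_j(t)$, and $\sum_j\theta_j(t)\le\pi$. Put
\[
\omega(t)=\pi-\max_j\theta_j(t).
\]
The condition $\omega(t)<L$ means $G(t,\pi-L)>0$. Hence $\omega(t)$ is upper semicontinuous in $t$, under translations of the system, and under the limits of Lemma~\ref{compact}.

\begin{Lemma}\label{zero-set}
Let $w\ge0$ be continuous in the open strip, and let $\partial_t^2w$ and $\partial_\theta^2w$ be signed measures. Then the restriction of $\Delta w$ to $\{w=0\}$ is non-negative. It is carried by a set which is null for $\sigma(dt)\,d\theta$ whenever the measure $\sigma$ has no atoms.
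\end{Lemma}

\begin{proof}
For almost every $\theta$ the function $g=w(\cdot,\theta)$ has a derivative of locally bounded variation, and $\partial_t^2w$ is the integral over $\theta$ of the measures $g''$. At a zero of $g$ either $g'=0$ or $g'$ jumps upwards. The non-atomic part of $g''$ vanishes on $\{g'=0\}$ (\cite{AFP}, Proposition 3.92). So on $\{g=0\}$ the measure $g''$ is non-negative and is carried by the countably many corners of $g$. The same argument applies to $\partial_\theta^2w$. Fubini's theorem gives the last assertion.
\end{proof}

\subsection{The Green function of the strip}
For $0<\gamma<\pi$ the Green function with pole $(0,\gamma)$ is
\[
\psi(t,\theta)=\frac1{4\pi}\log\frac{\cosh t-\cos(\theta+\gamma)}{\cosh t-\cos(\theta-\gamma)}
=\frac1\pi\sum_{n\ge1}\frac{e^{-n|t|}}n\sin n\gamma\,\sin n\theta .
\]
The one with pole $(0,\pi-\gamma)$ is $\wt\psi(t,\theta)=\psi(t,\pi-\theta)$. On $\theta\le\pi/2$ we have $\psi\ge\wt\psi$ if $\gamma\le\pi/2$, and $\psi\le\wt\psi$ if $\gamma\ge\pi/2$. Set
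\[
P_\gamma[g]=\frac1{2\pi}\int_\R\frac{g(t)\sin\gamma}{\cosh t-\cos\gamma}\,dt .
\]
Then $P_\gamma[e^{\rho t}]=\sin\rho(\pi-\gamma)/\sin\pi\rho$ for $0\le\rho<1$, with the limiting value at $\rho=0$. Also $P_{\pi-\gamma}[g]\le P_\gamma[g]$ for $g\ge0$ and $\gamma\le\pi/2$. If $v$ is subharmonic in the strip, continuous on its closure and $O(e^{\rho|t|})$ with $\rho<1$, then
\begin{equation}\label{riesz}
v(0,\gamma)=P_\gamma[v(\cdot,0)]+P_{\pi-\gamma}[v(\cdot,\pi)]-\int\psi\,\Delta v .
\end{equation}

\begin{Lemma}\label{kernel}
Let $0<\gamma\le\pi/2$, $0\le y\le\alpha$, $2\alpha+y\le\pi$ and $L=\alpha+y$. If $\gamma\ge\pi/3$, or if $\gamma+|t|\ge\frac34\min(L,\pi/2)$, then
\begin{equation}\label{ker}
\int_0^y(\psi-\wt\psi)(t,\theta)\,d\theta\le\int_\alpha^L\psi(t,\theta)\,d\theta .
\end{equation}
\end{Lemma}

\begin{proof}
We omit $t$ from the notation. Put $c=\cos\gamma/\cosh t$ and $k=\sin\gamma/\cosh t$. Then $2\pi\psi=\artanh(kQ)$ and $2\pi(\psi-\wt\psi)=\artanh(kM)$, where
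\[
Q(\theta)=\frac{\sin\theta}{1-c\cos\theta},\qquad
M(\theta)=\frac{2c\sin\theta\cos\theta}{(1-c^2)\cos^2\theta+(1-k^2)\sin^2\theta}\le\frac{c}{\sqrt{(1-c^2)(1-k^2)}} .
\]
The function $Q$ increases up to $\arccos c$ and then decreases. A direct computation shows that for $0<d<L/2$
\begin{equation}\label{reflect}
Q(L/2-d)\le Q(L/2+d)\iff c\cos d\le\cos(L/2).
\end{equation}
Comparing $\theta$ with $L-\theta$, we see that \eqref{ker} holds whenever
\begin{equation}\label{easy}
c\cos\frac{\alpha-y}2\le\cos\frac L2 .
\end{equation}
Since $L\le2\pi/3$, this settles the case $\gamma\ge\pi/3$. From now on we assume $\gamma<\pi/3$ and $c>\cos(L/2)$.

\smallskip
{\bf The case $L\le\pi/2$.} Define $d_0\in(0,L/2)$ by $c\cos d_0=\cos(L/2)$. Then $Q(L/2\pm d_0)=\cot(L/2)/c$, so $Q\ge\cot(L/2)/c$ between these two points. Together with \eqref{reflect}, this gives $M(\theta)\le Q(L-\theta)$ for all $\theta\le L/2$, and hence \eqref{ker}, provided that $\max M\le\cot(L/2)/c$. With $v=L/2$, the latter condition follows from
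\begin{equation}\label{dagger}
\tan^2v\le\tan^2\gamma+\frac{\sinh^22t}{4\cos^4\gamma}.
\end{equation}
Put $r^2=\gamma^2+t^2$, so that $r^2\ge\frac98v^2$ by hypothesis. The right side of \eqref{dagger} is at least
\[
\gamma^2+\tfrac23\gamma^4+(t^2+\tfrac43t^4)(1+2\gamma^2)\ge r^2+\tfrac23r^4\ge v^2\left(\tfrac98+\tfrac{27}{32}v^2\right).
\]
The function $v^{-2}\tan^2v$ is convex in $v^2$, and is less than $\frac98+\frac{27}{32}v^2$ at $v=0$ and at $v=\pi/4$. This proves \eqref{dagger}.

\smallskip
{\bf The case $L>\pi/2$.} Now $\gamma+|t|\ge3\pi/8$. Since $\alpha\ge L/2>\arccos c$, increasing $\alpha$ decreases the right side of \eqref{ker}. So we may assume $\alpha=(\pi-y)/2$. Put $s=\sin(y/2)\le\frac12$. Then \eqref{easy} reads $c\le1/(1+2s)$. The tangent line estimates $\cos\gamma\le1.128-\gamma/2$ and $\cosh t\ge0.763+0.7|t|$ give $c\le5/7$. Thus only $\frac15\le s\le\frac12$ remains.

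Let $x=e^{-|t|}\le e^{\gamma-3\pi/8}$ and $V_n=x^{n-1}\sin n\gamma/\sin\gamma$. By the series for $\psi$, inequality \eqref{ker} is equivalent to $\sum_{n\ge2}V_nc_n\le1$, where
\[
c_n=\frac{2\sin^2(ny/2)}{n^2s}\quad(n\text{ even}),\qquad
c_n=-\frac{\sin(n\pi/2)\sin(ny/2)}{n^2s}\quad(n\text{ odd}).
\]
Here $c_2=2s(1-s^2)$, $c_3=(3-4s^2)/9$, and $0\le c_4=2s(1-s^2)(1-2s^2)^2\le0.37$. The terms with $n\ge5$ contribute at most $R/s$, where
\[
R=\sum_{n\ge5\text{ odd}}\frac{|V_n|}{n^2}+\sum_{n\ge6\text{ even}}\frac{2V_n^+}{n^2}.
\]
We have the following upper bounds.
\[
\begin{array}{c|cccc}
&V_2&V_3&V_4&R\\ \hline
0<\gamma\le\pi/4&0.955&0.55&0.26&0.031\\
\pi/4\le\gamma\le\pi/3&0.955&0.46&0&0.081
\end{array}
\]
Indeed, for $x=e^{\gamma-3\pi/8}$ the functions
\[
V_2=2x\cos\gamma,\qquad V_3=x^2(1+2\cos2\gamma),\qquad V_4=4x^3\cos\gamma\cos2\gamma
\]
are log-concave on the interval where they are positive. Their maxima are $0.9549$, $0.5439$, $0.2520$, attained at $\gamma=\pi/4$, $0.573$, $0.450$ (rounded values), and $V_3=0.4559$ at $\gamma=\pi/4$. For $n\ge5$ we use $|V_n|\le e^{(n-1)(\gamma-3\pi/8)}\min(n,1/\sin\gamma)$. On each of the two ranges this bound is largest at the right endpoint. On the second range we also have $V_6\le0$. The resulting sums for $R$ are less than $0.0307$ and $0.0809$.

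Finally, write $s=\frac12-\eta$ with $0\le\eta\le0.3$. Then
\[
c_2\le\tfrac34-\tfrac12\eta-2.4\eta^2,\qquad c_3\le\tfrac19(2+4\eta),\qquad 1/s\le2+4\eta+20\eta^2 .
\]
Hence $\sum V_nc_n$ is at most $0.997-0.1\eta-1.6\eta^2$ on the first range, and at most $0.981+0.052\eta-0.67\eta^2$ on the second. Both are less than $1$.
\end{proof}

\section{Main results}\label{sect-results}

\subsection{Formulation of the Main Theorem}
The following statement is proved in section~\ref{sect-proof}.

\begin{Theorem}\label{main}
Let $0\le\rho<1$ and $0\le\kappa<K(\rho)$. There is no system with $T(0)=1$ which satisfies, for all $j$ and all real $t$,
\begin{equation}\label{hyp}
u_j(0)\ge0,\qquad T(t)\le e^{\rho t},\qquad 2T(t)-\sum_jm_j(t)\le\kappa T(t).
\end{equation}
\end{Theorem}

\subsection{Corollaries}
We use the Ahlfors--Shimizu characteristic, and define $m(r,a)$ as the mean of $\log(1/[f,a])$ over $|z|=r$, where $[\cdot,\cdot]\le1$ is the chordal distance. For a small function $a$ this differs from the other usual definitions by $o(T(r,f))$, and $m(r,a)+N(r,a)=(1+o(1))T(r,f)$.

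\begin{Corollary}\label{cor-main}
Theorem~A holds. It remains true if $r$ is restricted to the complement of a set of finite length.
\end{Corollary}

\begin{proof}
Suppose that $0\le\kappa<K(\lambda)$ and that $\sum m(r,a_j)\ge(2-\kappa)T(r,f)$ outside a set of finite length. By \cite{Ed1} there are P\'olya peaks of order $\lambda$, that is, $r_\nu\to\infty$ and $\varepsilon_\nu\to0$ such that
\[
T(r,f)\le(1+\varepsilon_\nu)(r/r_\nu)^\lambda\,T(r_\nu,f),\qquad \varepsilon_\nu r_\nu\le r\le r_\nu/\varepsilon_\nu .
\]
Write $\|f\|$ and $\|a_j\|$ for the Euclidean norms of reduced homogeneous representations, normalized to equal $1$ at the origin. Put
\[
v=\log\|f\|+\sum_j\log\|a_j\|,\qquad v_j=v+\log[f,a_j].
\]
These functions are subharmonic. Over $|z|=r$ the mean of $v$ is $(1+o(1))T(r,f)$, and that of $v_j$ is at least $-O(1)$.

Apply Lemma~\ref{compact} to $v(r_\nu z)/T(r_\nu,f)$ and $v_j(r_\nu z)/T(r_\nu,f)$. For $i\neq j$ the triangle inequality gives
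\[
\min(v-v_i,\,v-v_j)\le\log(2/[a_i,a_j]),
\]
and the mean of the right side is $o(T(r,f))$. So the limits satisfy $\max(u_i,u_j)=u$. All the circular means of $u_j$ are non-negative, whence $u_j(0)\ge0$. We have obtained a system with $T(0)=1$ which satisfies \eqref{hyp} for $\rho=\lambda$. The exceptional set is harmless, since the convergence is locally uniform in $t$. This contradicts Theorem~\ref{main}.

For $\lambda\le\frac12$ equality holds for any entire function of lower order $\lambda$, with $a_1=\infty$. For $\frac12<\lambda<1$ take $f=\prod_{n\ge1}(1+zn^{-1/\lambda})$, $a_1=\infty$ and $a_2=0$. It is classical that $m(r,0)\sim(1-\sin\pi\lambda)T(r,f)$ for this function \cite{Ha}. Further values only add non-negative terms.
\end{proof}

In particular $\sum_a\delta(a)\le2-K(\lambda)$, so we recover this part of the theorem of \cite{Ed2}.

\begin{Corollary}
Let $f$ have lower order $\lambda<1$, and let $R$ be a rational function of degree $d\ge2$ with $d$ distinct zeros on the sphere. Then the deficiency of the value $0$ for $R\circ f$ is at most $(2-K(\lambda))/d$.
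\end{Corollary}

\begin{proof}
Up to bounded terms, $T(r,R\circ f)$ equals $d\,T(r,f)$, and the proximity function of $R\circ f$ to $0$ is the sum of the $m(r,a)$ over the zeros $a$ of $R$.
\end{proof}

\begin{Corollary}\label{cor-ram}
Theorem~B holds.
\end{Corollary}

\begin{proof}
Let $a_1,\dots,a_q$ be the critical and asymptotic values of $f$. By a theorem of Teichm\"uller (\cite{Te}, see also \cite{Wi}, Chapter IV), we have $\sum m(r,a_j)+N_1(r)=(2+o(1))T(r,f)$ outside a set of finite length. Now apply Corollary~\ref{cor-main}.
\end{proof}

\subsection{Idea of the Proof of the Main Theorem}
We rely on two theorems about subharmonic functions.

\begin{Fact}\label{baer}
\emph{(Baernstein \cite{B2}.)} Let $U=v-v'$ with $v,v'$ subharmonic in $\C$, and let $F$ be formed from $U$ as $F_j$ is from $U_j$. Then the mean of $v$ over $|z|=e^t$, minus $F(t,\theta)$, is subharmonic in the strip $0<\theta<\pi$.
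\end{Fact}

\begin{Fact}\label{eresod}
\emph{(Eremenko--Sodin \cite{ES}, see also \cite{Er2}, Theorem 8.)} If finitely many subharmonic functions in a plane domain have subharmonic pairwise minima, then the minimum of all of them is subharmonic.
\end{Fact}

Together they show that the Riesz mass of $u$ bounds each $\Delta F_j$, and that every element of this mass can be used by at most two indices $j$. Consider the function
\[
A(t,\theta)=T(t)-G(t,\pi-\theta)-(H-G)(t,\theta).
\]
It equals $T(t)$ at $\theta=\min(\omega(t),\pi/2)$. Its two boundary values are non-negative and add up to $2T-\sum m_j$. If $A$ were subharmonic, the Poisson formula would finish the proof, as it does for two values.

In general $\Delta A$ has a negative part, which appears where three of the $F_j$ are positive. Lemma~\ref{kernel} shows that, against the Green function, the positive part outweighs it, unless the pole is close to the boundary and $\omega(t)$ is large for some small $|t|$. To exclude this we pass to a system that maximizes $T(0)/p(\omega(0))$ for a suitable decreasing weight $p$. For such a system $\omega(0)$ cannot be too small. The convexity of $T$ then prevents $\omega(t)$ from growing quickly.

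\section{Proof of the Main Theorem}\label{sect-proof}

\subsection{Two inequalities}
Fix a system. Let $\mu$ and $\mu_j$ be the images of the measures $\frac1{2\pi}\Delta u$ and $\frac1{2\pi}(\Delta U_j)^+$ under $z\mapsto\log|z|$. Then $T''=\mu$. We claim that
\begin{equation}\label{masses}
\mu_j\le\mu,\qquad\sum_j\mu_j\le2\mu,\qquad\Delta F_j\le\mu_j(dt)\,d\theta .
\end{equation}
The first inequality holds because $u-U_j$ is subharmonic. For $i\ne j$ we have $\min(u+u_i,u+u_j)=u_i+u_j$. So by Fact~\ref{eresod} the function
\[
2u-\sum_{j\in J}U_j=\min_{j\in J}(u+u_j)
\]
is subharmonic for every non-empty set $J$ of indices. Taking Hahn decompositions of the $\Delta U_j$, we get the second inequality. The third is Fact~\ref{baer} for a function $v$ with $\Delta v=(\Delta U_j)^+$. In particular, $T-F_j$ is subharmonic.

\begin{Proposition}\label{prop}
Let a system satisfy $T(t)=O(e^{\rho t})$ as $t\to+\infty$, where $0<\rho<1$.

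{\rm(a)} If $\pi/2\le\gamma<\pi$, then
\[
T(0)-H(0,\gamma)\le P_\gamma[T-H(\cdot,0)]+P_{\pi-\gamma}[T].
\]

{\rm(b)} Let $0<\gamma\le\pi/2$. Suppose that either $\gamma\ge\pi/3$, or
\begin{equation}\label{persist}
\omega(t)<\tfrac43(\gamma+|t|)\quad\text{whenever}\quad\gamma+|t|\le3\pi/8 .
\end{equation}
Then
\[
T(0)-G(0,\pi-\gamma)-(H-G)(0,\gamma)\le P_\gamma[T-(H-G)(\cdot,0)]+P_{\pi-\gamma}[T-G(\cdot,0)].
\]
\end{Proposition}

\begin{proof}
Assume first that the $\mu_j$ have no atoms. Lemma~\ref{zero-set} applies to $F_j$, since both $\Delta F_j$ and $\partial_\theta^2F_j$ are measures. With \eqref{masses} it gives
\begin{equation}\label{support}
\Delta F_j\le\mathbf 1_{\{\theta<\theta_j(t)\}}\,\mu_j(dt)\,d\theta .
\end{equation}
The function $T-G=\min_j(T-F_j)$ is a linear combination of maxima of subfamilies of the subharmonic functions $T-F_j$. So \eqref{riesz} applies to $T$, $H$ and $G$. For fixed $t$ write
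\[
a(\theta)=\int_0^\theta\psi(t,\cdot),\qquad\Psi=a(\pi),\qquad b(\theta)=\int_0^\theta\wt\psi(t,\cdot)=\Psi-a(\pi-\theta).
\]
By \eqref{riesz}, the assertions (a) and (b) are equivalent to $I\le\int\Psi\,d\mu$, where respectively
\[
I=\int\psi\,\Delta H,\qquad I=\int\wt\psi\,\Delta G+\int\psi\,\Delta(H-G).
\]

In case (a) put $\psi_j=\psi$. In case (b) call the least index $j$ with $F_j=G$ at a given point the {\em leader} at that point. Put $\psi_j=\wt\psi$ where $j$ is the leader or $\theta>\pi/2$, and $\psi_j=\psi$ elsewhere. In both cases
\[
I\le\sum_j\int\psi_j\,\Delta F_j .
\]
For (b) this is seen as follows. On $\theta>\pi/2$ we have $G=H$. On $\theta\le\pi/2$ the integrand is $\psi\Delta H-(\psi-\wt\psi)\Delta G$ with $\psi\ge\wt\psi$. Finally, $\Delta G\ge\Delta F_j$ where $j$ is the leader, by Lemma~\ref{zero-set} applied to $G-F_j$.

Let $w_j(t)=\int_0^{\theta_j(t)}\psi_j\,d\theta$. By \eqref{support} we have $I\le\sum_j\int w_j\,d\mu_j$. The densities $d\mu_j/d\mu$ lie in $[0,1]$ and have sum at most $2$. It therefore suffices to prove that $w_i+w_j\le\Psi$ for all $t$ and all $i\ne j$. Let $\theta_j\le\theta_i$, so that $\theta_j\le\pi/2$. In case (a),
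\[
w_i+w_j=a(\theta_i)+a(\theta_j)\le a(\theta_i)+b(\theta_j)\le\Psi .
\]

In case (b) put $y_0=\min(\theta_i,\max_{k\ne i,j}\theta_k)\le\pi/2$, with $y_0=0$ if $q=2$. For $y_0<\theta<\theta_i$ the leader is $i$ or $j$, and it is $i$ if also $\theta\ge\theta_j$. For $\theta<y_0$ we have $\psi_i,\psi_j\le\psi$. Hence
\[
w_i+w_j\le a(\theta_j)+a(y_0)+b(\theta_i)-b(y_0).
\]
Let $\alpha=\max(\theta_j,y_0)$ and $y=\min(\theta_j,y_0)$. Then $\alpha\le\theta_i\le\pi-\alpha-y$. So $2\alpha+y\le\pi$, and
\[
w_i+w_j-\Psi\le a(\alpha)+a(y)-a(\alpha+y)-b(y).
\]
Moreover $\alpha+y\le\omega(t)$. This is clear if $\theta_i$ is the largest of all the $\theta_k$. Otherwise $\alpha+y=\theta_i+\theta_j$, and it is clear again. Thus Lemma~\ref{kernel} applies, and it says that the right side above is non-positive.

It remains to remove the assumption on atoms. Since $U_j\ge0$, the measure $(\Delta U_j)^+$ has no point masses, so it charges only countably many circles. By the mean value inequality and upper semicontinuity, the set $\{u_j\ge u_j(0)-1\}$ has density one at $0$. Hence there are $z_\nu\to0$ which lie in all these sets and are not centres of charged circles.

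Translate the system by $z_\nu$. The new measures $\mu_j$ have no atoms. The new functions $T$ and $F_j$ converge to the old ones locally uniformly. They are $O(1+e^{\rho t})$ uniformly in $\nu$, because the values $u_j(z_\nu)$ are bounded below and the Riesz mass of $u$ in $|z|\le r$ is $O(r^\rho)$. Condition \eqref{persist} holds for large $\nu$ by upper semicontinuity. Now let $\nu\to\infty$.
\end{proof}

In the rest of the section we suppose that some system with $T(0)=1$ satisfies \eqref{hyp}. Note that \eqref{hyp} implies $0\le m_j\le T$. Since $\kappa<1$, at least two of the $m_j(t)$ are positive whenever $T(t)>0$, and then $\omega(t)>0$.

\subsection{The case $\rho\le\frac12$}
Since $\omega(0)>0$, there is $\gamma\in[\pi/2,\pi)$ with $H(0,\gamma)=0$. By \eqref{hyp} we have $T-H(\cdot,0)\le0$. So Proposition~\ref{prop}(a) gives
\[
1\le P_{\pi-\gamma}[e^{\rho t}]=\frac{\sin\rho\gamma}{\sin\pi\rho}<1,
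\]
where the quotient means $\gamma/\pi$ if $\rho=0$. This is a contradiction.

\subsection{The case $\frac12<\rho<1$}
Put $\gamma_0=\pi-\pi/(2\rho)\in(0,\pi/2)$. Then $\cos\rho\gamma_0=\sin\pi\rho$ and $\sin\rho(\pi-\gamma)=\cos\rho(\gamma-\gamma_0)$. Define
\[
p(\omega)=\cos\rho(\omega-\gamma_0),\qquad\gamma_0\le\omega\le\pi/2,
\]
and extend $p$ continuously by constants on both sides. It is positive and non-increasing.

The systems satisfying \eqref{hyp} form a class which is invariant under $u(z)\mapsto e^{-\rho s}u(e^sz)$ and closed under the limits of Lemma~\ref{compact}. On this class $T(0)/p(\omega(0))$ is bounded and upper semicontinuous. So it attains a maximum $C\ge1$. Dividing a maximizer by $C$, we obtain a system satisfying \eqref{hyp} and
\begin{equation}\label{extremal}
T(t)\le p(\omega(t))\,e^{\rho t}\quad(t\in\R),\qquad T(0)=p(\omega(0)).
\end{equation}
We work with this system, and put $\gamma=\min(\omega(0),\pi/2)>0$.

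\begin{Lemma}\label{not-small}
We have $\gamma\ge\min(\pi/3,\,3\gamma_0/4)$.
\end{Lemma}

\begin{proof}
Suppose that $\gamma<\beta<\min(\pi/3,3\gamma_0/4)$. Then $T(0)=1$. Since $T$ is convex and $T\le e^{\rho t}$, we get $T'(0)=\rho$. Number the functions so that $\theta_1(0)=\pi-\gamma$, and let
\[
X(t)=\int(t-s)^+\,d(\mu-\mu_1)(s).
\]
Then $0\le X\le T-m_1$, because $\Delta u_1\ge\Delta u-(\Delta U_1)^+$ and $u_1(0)\ge0$. Both $X$ and $T-X$ are convex, so both are differentiable at $0$. If $\Lambda$ is the tangent to $X$ at $0$, then $\Lambda(0)\ge0$ and $X-\Lambda\le T-1-\rho t$.

By \eqref{masses} the function $Y=T+X-\Lambda-\sum_{j\ge2}F_j$ is subharmonic. It satisfies
\[
Y(t,0)\le\kappa e^{\rho t}-\Lambda(t),\qquad Y(t,\beta)\le2e^{\rho t}-1-\rho t .
\]
By the Phragm\'en--Lindel\"of principle, on $0\le\theta\le\beta$ it is majorized by the harmonic function
\[
h=e^{\rho t}\,\frac{2\sin\rho\theta+\kappa\sin\rho(\beta-\theta)}{\sin\rho\beta}-(1+\rho t)\frac\theta\beta-\Lambda(t)\Big(1-\frac\theta\beta\Big).
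\]
Now $Y(0,\theta)=1$ for $\theta\ge\gamma$, and $h(0,\beta)=1$. Hence $\partial_\theta h(0,\beta)\le0$. With $w=\rho\beta$ this gives
\[
g(w):=2\cos w-\frac{\sin w}w\le\kappa<\sin\pi\rho .
\]
If $w\le1$, Taylor's formula gives
\[
g(w)-\cos\tfrac43w\ge w^2(0.0555-0.0567w^2+0.005w^4-0.0003w^6)>0,
\]
so $g(w)>\cos\rho\gamma_0=\sin\pi\rho$. If $w>1$, then $\pi\rho>3$ and $g(w)\ge g(\pi/3)>0.17>\sin\pi\rho$. Either way we have a contradiction.
\end{proof}

\begin{Lemma}\label{slow}
If $\gamma<\pi/3$, then \eqref{persist} holds.
\end{Lemma}

\begin{proof}
Let $\delta=(\gamma-\gamma_0)^+$ and $w=\rho\delta$. The function $\Omega(v)=(1-v)e^v$ decreases for $v\ge0$, and $T(0)=\cos w\ge\Omega(w)$. We first show that
\begin{equation}\label{lower}
T(t)\,e^{-\rho t}\ge\Omega(w+\rho|t|).
\end{equation}
Put $\tau=\rho t$. We use the convexity of $T$ and the bounds $T(\pm\delta)\le e^{\pm w}$, or $T'(0)=\rho$ if $\delta=0$. For $t<0$ they give
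\[
T(t)\ge\Omega(w)+\tau e^w=e^\tau\Omega(w-\tau).
\]
For $t>0$, since $\cos w-e^{-w}\ge w(1-w)$, they give $T(t)\ge\Omega(w)+\tau(1-w)$. This is at least $e^\tau\Omega(w+\tau)$, because the derivative of the latter in $\tau$ is $\Omega(w+2\tau)-we^{w+2\tau}\le1-w$. So \eqref{lower} is proved.

Now let $L=\frac43(\gamma+|t|)\le\pi/2$. For $t=0$ we have $\omega(0)=\gamma<L$, so assume $t\ne0$. Lemma~\ref{not-small} gives $\gamma-\delta\ge3\gamma_0/4$. Hence
\[
0<w+\rho|t|\le\tfrac34z,\qquad\text{where }z=\rho(L-\gamma_0)\le\pi/4 .
\]
The quotient $(1-\Omega(v))/v^2$ increases, and is less than $\frac34$ at $v=3\pi/16$. Thus $1-\Omega(3z/4)\le0.43z^2<1-\cos z$. By \eqref{extremal} and \eqref{lower},
\[
p(\omega(t))\ge\Omega(3z/4)>\cos z=p(L).
\]
Therefore $\omega(t)<L$.
\end{proof}

By Lemma~\ref{slow} we may apply Proposition~\ref{prop}(b). Every $\theta_j(0)$ is at most $\pi-\gamma$, and at most one of them exceeds $\gamma$. So $G(0,\pi-\gamma)=(H-G)(0,\gamma)=0$. Since $T-G(\cdot,0)\ge0$ and $\gamma\le\pi/2$, we may replace $P_{\pi-\gamma}$ by $P_\gamma$ in the last term. We obtain
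\[
T(0)\le P_\gamma\Big[2T-\sum_jm_j\Big]\le\kappa\,P_\gamma[e^{\rho t}]
=\frac{\kappa}{\sin\pi\rho}\cos\rho(\gamma-\gamma_0)<p(\omega(0)).
\]
This contradicts \eqref{extremal}, and Theorem~\ref{main} is proved. \qed

\end{document}
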